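# Trees of trees and convex cocompactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kent, Leininger and Schleimer showed that a finitely generated purely pseudo-Anosov group of mapping classes is convex cocompact if it dies when a marked point is forgotten. We reach the same conclusion when its image is any Schottky group that is widely spaced in the curve graph. Thus all finitely generated purely pseudo-Anosov subgroups are convex cocompact in the surface-by-free groups built from high powers of independent pseudo-Anosov classes, or from random mapping classes. The argument uses no Kleinian groups.

## 1. Introduction

Fix an orientable surface $S$ of finite type whose complexity $\xi(S)=3\,\mathrm{genus}-3+\#\text{punctures}$ is positive, and mark a point $z$ on it. Forgetting $z$ gives J. Birman's exact sequence
$$1\to\pi_1(S)\to \mathrm{Mod}(S,z)\to \mathrm{Mod}(S)\to 1 .$$
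R. Kent, C. Leininger and S. Schleimer [KLS, Theorem 6.1] proved that finitely generated purely pseudo-Anosov subgroups of the kernel are convex cocompact. We extend this to subgroups whose image is free of any rank, provided that the image is spread thinly through the curve graph $\mathcal C$ of $S$.

Call $H<\mathrm{Mod}(S)$ **$L$-spaced** if, for some $k\ge2$, it acts freely on a tree of valence at most $k$ whose vertices $v$ can be labeled equivariantly by curves $c_v$ so that
$$d(c_u,c_w)\ \ge\ \max\{d(c_u,c_v),\,d(c_v,c_w)\}+L\log k \tag{1}$$
whenever $u$ and $w$ are distinct neighbors of $v$.

**Theorem 6.1.** *There is a constant $L=L(S)$ such that every finitely generated purely pseudo-Anosov subgroup of $\mathrm{Mod}(S,z)$ with $L$-spaced image in $\mathrm{Mod}(S)$ is convex cocompact.*

The theorem of [KLS], which we use in the proof, is the case where the tree is a point.

B. Farb and L. Mosher introduced convex cocompactness and asked whether it follows from being finitely generated and purely pseudo-Anosov [FM, Question 1.5]. Write $\Gamma_H$ for the preimage of $H$ in $\mathrm{Mod}(S,z)$. The answer is yes for subgroups of $\Gamma_H$ when $H$ is generated by a pseudo-Anosov class, by S. Dowdall, Kent and Leininger [DKL]; when $H$ is any cyclic group, by Leininger and J. Russell [LR]; and when $H$ is virtually abelian, by J. Ryang [Ry]. Ryang asks which other groups $H$ have this property [Ry, Question 1.2]. For other ambient groups, see [KMT, Ts, CL].

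For $S$ closed and $H$ convex cocompact, [DKL, Theorem 1.2] treats subgroups that are *assumed* to be quasiconvex in the hyperbolic group $\Gamma_H$. When $H$ is cyclic, that assumption is verified using the Tameness Theorem and R. Canary's Covering Theorem [Ca]. These tools are unavailable in higher rank. Theorem 6.1 removes the assumption for the groups of Mosher [Mo] and for generic surface-by-free groups.

**Corollary.** *Let $H$ be generated by either*

1. *sufficiently high powers of independent pseudo-Anosov classes $f_1,\dots,f_r$, or*
2. *the $n$th steps of $r$ independent simple random walks on a finitely generated nonelementary subgroup of $\mathrm{Mod}(S)$.*

*Then a finitely generated $G<\Gamma_H$ is convex cocompact if and only if every nontrivial element of $G\cap\pi_1(S)$ fills $S$. In the second case this holds, for all $G$ at once, with probability tending to $1$ as $n\to\infty$.*

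*Proof of the Corollary from Theorem 6.1.* Label the Cayley tree on the given generators by the orbit of a curve $c$. In terms of Gromov products, (1) asks that
$$\min\{d(c,hc),d(c,h'c)\}\ge 2(hc\cdot h'c)_c+L\log 2r$$
for distinct $h,h'$ among the generators and their inverses. In the first case the products are bounded and the distances tend to infinity. In the second, with probability tending to $1$, the products are sublinear and the distances linear [TT, §3]. So $H$ is $L$-spaced. It then embeds quasiisometrically in $\mathcal C$, so it is purely pseudo-Anosov, and every element of $\Gamma_H\setminus\pi_1(S)$ is pseudo-Anosov. By I. Kra's theorem [Kr], an element of $\pi_1(S)$ is pseudo-Anosov exactly when it fills. ∎

Convex cocompactness is insensitive to finite index, so the case $r=1$ recovers [DKL, Theorem 1.1] without tameness. We do not settle whether the spacing hypothesis can be weakened to convex cocompactness of the image, even for free images. The factor $\log k$ enters in Proposition 5.4, where decay along the edges of the tree must overcome its branching.

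The proof assembles the trees of [KLS] into a contractible $2$-complex on which $G$ acts freely. We show that a finite subcomplex of the quotient has size at most linear in its free boundary, and deduce that $G$ is undistorted. Obtaining quasiconvexity from such a count is an idea familiar from J. McCammond and D. Wise [MW, Wi]. The use of bounded cross sections in §6 is suggested by [Ca], and the final retraction is modeled on [KLS, DKL].

## 2. Definitions and conventions

Mapping classes fix each puncture. A constant is **uniform** if it depends only on $S$, and $C$ denotes a uniform constant that may change from line to line. We write $b_i$ for Betti numbers.

### 2.1. Trees and curve graphs

Give $S$ a hyperbolic metric of finite area and realize curves as geodesics. The lifts of a curve $c$ divide $\widetilde S=\mathbb H^2$ into closed convex **regions**, which are the vertices of the dual tree $T_c$. An element $\gamma\in\pi_1(S)$ has translation length $i(\gamma,c)$ on $T_c$. The action of $\mathrm{Mod}(S,z)$ on $\partial\widetilde S$ permutes these trees. When $\xi(S)=1$, we take $\mathcal C$ to be the Farey graph.

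By [KLS, Theorem 7.1], the curves of $(S,z)$ that remain essential in $S$ correspond to the pairs $(c,U)$ with $U$ a vertex of $T_c$. Let $\widehat{\mathcal C}$ be the graph on these pairs in which $(c,U)$ and $(c',U')$ are adjacent when $d(c,c')\le1$ and $U\cap U'\ne\emptyset$. Let $\Pi\colon\widehat{\mathcal C}\to\mathcal C$ be the projection.

The graph $\widehat{\mathcal C}$ is connected and $\mathrm{Mod}(S,z)$-invariant, and adjacent curves meet at most twice. The only proper subsurfaces to which every vertex projects are the complements of once-punctured disks about $z$, and no two of these are disjoint. So $\widehat{\mathcal C}$ is $\delta$-hyperbolic for a uniform $\delta$, by K. Vokes [Vo, Corollary 1.5]; see also [GLP].

For $p\in\widetilde S$, let $s_p(c)=(c,U)$ where $p\in U$, breaking ties $\pi_1(S)$-equivariantly. Then $s_p$ is an isometric section of $\Pi$, and $\gamma s_p=s_{\gamma p}$ for $\gamma\in\pi_1(S)$.

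We use two facts about convex cocompactness.

- A finitely generated group is convex cocompact if and only if its orbit map to the curve graph is a quasiisometric embedding [KL, Ha]. So by [KLS], finitely generated purely pseudo-Anosov subgroups of $\pi_1(S)$ embed quasiisometrically in $\widehat{\mathcal C}$.
- A finitely generated, undistorted, purely pseudo-Anosov subgroup is convex cocompact [BBKL].

### 2.2. Two lemmas on curves

**Lemma 2.1.** *There is a uniform $C_1$ with the following property. If $d(a,b)$ is sufficiently large and $m$ is a middle vertex of a geodesic $[a,b]\subset\mathcal C$, then some curve $c$ with $d(c,m)\le C_1$ satisfies*
$$i(\gamma,c)\le C_1\left(\frac{i(\gamma,a)}{i(c,a)}+\frac{i(\gamma,b)}{i(c,b)}\right)\qquad\text{for all }\gamma\in\pi_1(S).$$

*Proof.* Consider the flat structures of unit area whose horizontal and vertical cylinders have cores $a,b$ and widths $t,t'$. Flat length satisfies
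$$\max\{t\,i(\gamma,a),\,t'i(\gamma,b)\}\le|\gamma|\le t\,i(\gamma,a)+t'i(\gamma,b).$$
Each structure contains an essential annulus of uniform width $W>0$ [MM1, Lemma 5.1]. Its core $c$ satisfies $|c|\le1/W$ and $W\,i(\gamma,c)\le|\gamma|$, which gives the inequality. As $t$ varies, these cores pass uniformly close to every point of $[a,b]$; see [MM1, Theorems 2.3 and 2.6] or [Bo]. When $\xi(S)=1$, these are the classical facts about systoles of flat tori. ∎

**Lemma 2.2.** *For each $R$ there is a $D=D(R,S)$ with the following property. If $d(a,b)\ge D$ and $\gamma\in\pi_1(S)$ moves both $s_p(a)$ and $s_p(b)$ at most $R$, then $\gamma$ is trivial or peripheral.*

*Proof.* Suppose that $\gamma$ is neither. A uniformly bounded power $g$ of $\gamma$ is a pure mapping class of $(S,z)$. It fixes no curve of $(S,z)$ that becomes inessential in $S$, since such curves have peripheral stabilizers [KLS, Theorem 4.1]. Let $W$ be a pseudo-Anosov component of $g$, or a twisting annulus if $g$ is a multitwist. Then $W$ contains a vertex $\zeta$ of $\widehat{\mathcal C}$, perhaps in its boundary. For every curve $y$ cutting $W$ we have $d_W(y,g^jy)\ge j/C-C$; see [MM1, Proposition 3.6] and [MM2, §2].

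The geodesics $s_p[a,b]$ and $g^js_p[a,b]$ both cover $[a,b]$, and their endpoints are within $CjR$. If $D$ is large compared with $jR$, then over both trisection points they are within a uniform distance $C'$ that is independent of $j$. One of the two trisection points $y$ of $s_p[a,b]$ has $d(\Pi y,\Pi\zeta)>C'+2$. Every vertex of a geodesic from $y$ to $g^jy$ then crosses $\zeta$, so $d_W(y,g^jy)$ is uniformly bounded. A large uniform $j$ gives a contradiction. ∎

## 3. A tree of trees

Fix a finitely generated purely pseudo-Anosov $G<\mathrm{Mod}(S,z)$ with $L$-spaced image $H$. By [KLS] we may assume that $H\neq1$. Put $K=G\cap\pi_1(S)$ and $\Lambda=L\log k$. Every nontrivial element of $K$ fills $S$. We will impose finitely many uniform lower bounds on $L$.

### 3.1. The base

Replace the tree by its minimal $H$-invariant subtree, which has finite quotient and no leaves. Call its vertices **nodes** and its edges **limbs**. Subdivide each limb and label the new vertices, equivariantly, by the curves of a geodesic in $\mathcal C$. Call the resulting tree $\mathcal B$ and its vertices **levels**.

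We need adjacent levels to have disjoint labels. So when $\xi(S)=1$, we insert two further levels between consecutive curves. These are labeled by disjoint geodesic arcs having the slopes of the two curves, with distinct ends if $S$ is a sphere. At such a level $u$, we let $c_u$ be the curve of the same slope. Levels labeled by curves are **curve levels**.

For large $L$, the local-to-global principle and (1) make $u\mapsto c_u$ a quasiisometric embedding $\mathcal B\to\mathcal C$.

The **corridor** of a limb consists of the levels whose curves are within $\Lambda/4$ of the midpoint of its geodesic. If $w$ is in a corridor and $u$ lies on an adjacent limb, then
$$d(c_w,c_u)\ge\Lambda/4. \tag{2}$$
To see this, write $|\cdot|$ for distance in $\mathcal C$ from the common node. Let $w',u'$ be the far ends of the two limbs and put $\epsilon=d(c_w,c_u)$. By (1),
$$|u'|+\Lambda\le(|w'|-|w|)+\epsilon+(|u'|-|w|+\epsilon),$$
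while $2|w|\ge|w'|-\Lambda/2$.

Choose a middle level in each limb, equivariantly. These levels cut $\mathcal B$ into **stars**, one about each node. We write $\partial B$ for the set of leaves of a finite subtree $B$.

### 3.2. The complex

Let $T_u$ be the tree dual to the label of the level $u$. For an edge $e=uv$ of $\mathcal B$, let $T_e$ be dual to the union of the two labels. There are collapsing maps $T_u\leftarrow T_e\to T_v$. Let $X\to\mathcal B$ be the union of their mapping cylinders.

This is a simplicial $2$-complex. Its **vertical** edges are the edges of the trees $T_u$. Its **horizontal** edges and its triangles correspond to the vertices and edges of the trees $T_e$. A vertical edge at level $u$ lies in exactly one triangle over each edge of $\mathcal B$ at $u$.

The part $X_B$ over any subtree $B$ is contractible. Every vertex or horizontal edge of $X_B$ lies in a **section**, meaning a horizontal copy of $B$. Since $H$ acts freely on $\mathcal B$ and $K$ acts freely on each fiber, $G$ acts freely on $X$.

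A vertex of $X$ at a curve level is a vertex of $\widehat{\mathcal C}$. At an arc level $u$, send each region to a region of $T_{c_u}$ that it meets; the choices have diameter at most $2$. This defines a uniformly Lipschitz map $\Phi\colon X^{(0)}\to\widehat{\mathcal C}$, which we take to be $G$-equivariant.

### 3.3. Sizes

Fix a uniform $\lambda\ge2C_1+3$ exceeding the Lipschitz constant of $\Phi$. A **track** is a $\lambda$-Lipschitz map $s$ from the levels of a segment of $\mathcal B$ to $\widehat{\mathcal C}$ with $\Pi s(u)=c_u$. For example, $\Phi$ carries sections over a segment to tracks.

**Lemma 3.1.** *There is a uniform $\kappa\ge\lambda$ with the following property. Let $s,s'$ be tracks over a segment $[u,u']$ contained in at most two limbs, and let $w\in[u,u']$ lie in a corridor. Then $s(w)$ is within $\kappa$ of $s'(w)$, of $[s(u),s'(u)]$, or of $[s(u'),s'(u')]$.*

*Proof.* Over one limb, a track is a uniform quasigeodesic. So the tracks and the two geodesics form a uniformly thin polygon with at most six sides. For large $L$, (2) prevents $s(w)$ from being near a side lying over the other limb. If $s(w)$ is near $s'(w')$ with $w'$ in the same limb as $w$, then $w'$ is near $w$. ∎

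For $y\in\widehat{\mathcal C}$ put $\eta(y)=\min_u d(\Pi y,c_u)$. A **vertical path** is a segment of some $T_u$. It is **short** if its image under $\Phi$ lies in the ball of radius $\eta(y)+\kappa$ about some $y\in\widehat{\mathcal C}$. Since $\eta$ is $1$-Lipschitz, each vertex $x$ of such a path satisfies
$$d(y',\Phi x)\le\eta(y')+\kappa\qquad\text{for all }y'\in[\Phi x,y]. \tag{3}$$

Form a graph $X^*$ from $X^{(1)}$ by joining the ends of every short path with an edge. Its metric $d^*$ is $G$-invariant. The **size** of a set of vertices is its $d^*$-diameter. The size of a path in a quotient of $X$ is the size of a lift.

**Lemma 3.2.** *For each $n$ there is a $D(n)\geq 1$, depending only on $n$ and $S$, with the following property. In Lemma 3.1, suppose that $s(u)=\Phi x$ and $s'(u)=\Phi x'$, where $x,x'\in T_u$ and $d^*(x,x')\le n$. If $\Lambda$ and $d_{\mathcal B}(u,w)$ are at least $D(n)$, then $s(w)$ is not within $\kappa$ of $[s(u),s'(u)]$.*

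*Proof.* The geodesic $[\Phi x,\Phi x']$ lies within $2n\delta$ of a chain of at most $2n$ geodesics, each of length at most $\lambda$ or of the kind in (3). We have $\eta(s(w))=0$. So if $s(w)$ is within $\kappa$ of this geodesic, then (3) puts it boundedly close to some $\Phi x''$ with $d^*(x,x'')\le n$. This bounds $d(c_w,c_u)$ in terms of $n$. By (2), the levels $u$ and $w$ then lie on one limb, a bounded distance apart. ∎

We take $D(n)$ to be increasing. In the end it is used for finitely many uniform values of $n$, and we assume that $\Lambda\ge D(n)$ for these.

## 4. Purely pseudo-Anosov subgroups of the kernel

In this section $a$ and $b$ are curve levels of one corridor, which we identify with their curves. We show that a subgroup of $K$ of large rank cannot look small at both levels. The **size at $b$** of a geodesic segment $\sigma\subset\widetilde S$ is the size of $\{s_p(b):p\in\sigma\}\subset T_b$.

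**Lemma 4.1.** *There is a uniform $C_0$ with the following property. If $d(a,b)$ is large in terms of $n$ and $S$, then there is a curve $c$ such that, whenever $\sigma$ has size at most $n$ at $b$ and $\tau$ has size at most $n$ at $a$, at most $C_0$ lifts of $c$ meet both $\sigma$ and $\tau$.*

*Proof.* Let $m$ be a middle curve level of $[a,b]$ and $m'$ one of $[m,b]$. Take $c$ from Lemma 2.1. Suppose that $j\ge3$ lifts of $c$ meet both segments. Let $\ell,\ell'$ be the outermost ones, and shorten $\sigma$ and $\tau$ to run from $\ell$ to $\ell'$.

Each $p\in\sigma$ shares a region of $T_c$ with some $q\in\tau$. Following $s_q$ over $[a,m)$ and $s_p$ over $[m,b]$ gives a track. By Lemmas 3.1 and 3.2, the sections $s_p$ with $p\in\sigma$ are therefore pairwise $\kappa$-close at $m$ and at $m'$.

We claim that $\sigma$ crosses at most $2i(b,c)$ lifts of $b$. The curve $c$ cuts $b$ into $i(b,c)$ arcs, so otherwise $\sigma$ crosses lifts of one arc twice in the same direction, at points $p$ and $p'$. Choose $\gamma\in\pi_1(S)$ so that $\gamma p$ and $p'$ lie on the same lift of this arc. Then $s_{\gamma p}$ and $s_{p'}$ are within $2$ of each other at $c$ and at $b$, hence uniformly close at $m$ and $m'$. So $\gamma$ moves $s_p(m)$ and $s_p(m')$ a uniformly bounded amount. But $\gamma$ carries an edge of $T_b$ to a distinct, coherently oriented edge. It is thus hyperbolic on $T_b$, and so is neither trivial nor peripheral. This contradicts Lemma 2.2.

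Let $g,g'$ generate the stabilizers of $\ell,\ell'$. On $T_b$ they have translation length $i(b,c)$, and by the claim their axes are within $2i(b,c)$. Hence $i(gg',b)\le6i(b,c)$. Symmetrically, $i(gg',a)\le6i(a,c)$. On $T_c$ their fixed sets are the edges dual to $\ell$ and $\ell'$, so $i(gg',c)=2(j-2)$. Lemma 2.1 gives $2(j-2)\le12C_1$. ∎

A **branch** of a finite graph is the closure of a component of the complement of the vertices of valence other than two. For a nontrivial finitely generated $A<K$, the **core** of $T_u/A$ is the quotient of the minimal subtree.

**Proposition 4.2.** *Given $n,M\ge1$, suppose that $d(a,b)$ is large in terms of $n$, $M$ and $S$. Let $A<K$ be nontrivial and finitely generated. Suppose that, apart from $E$ exceptional branches, the branches of the cores of $T_a/A$ and $T_b/A$ can be divided into $R$ paths of size at most $n$. Then*
$$\operatorname{rank}A\le C\,(E+R/M),$$
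*where $C$ is uniform, and in particular independent of $n$ and $M$.*

*Proof.* Take $c$ from Lemma 4.1 for the size $n'=(C_0+2)Mn+2$. Suppose first that $A$ is not cyclic. The surface $\Sigma=\mathrm{Hull}(A)/A$ is compact, and the lifts of any curve cut it into disks along finitely many arcs [KLS, §5]. The corresponding core is the dual graph. Its branches are the parallel classes of arcs, and $\partial\Sigma$ runs over each branch twice.

Call an interval of $\partial\Sigma$ *simple* if the arcs of $c$ ending in it belong to one branch. Call it *$b$-small* if, in $\widetilde S$, the lifts of $c$ that meet it all meet one geodesic segment of size at most $n'$ at $b$. Both properties pass to subintervals.

An exceptional branch at $b$ lifts to a possibly degenerate quadrilateral, with two sides on $\partial\mathrm{Hull}(A)$ and two on lifts of $b$. A lift of $c$ entering through a boundary side leaves through one of the other three sides. As these lifts are disjoint, the boundary side divides into a simple interval and two $b$-small ones. Divide the rest of $\partial\Sigma$ into intervals running over at most $M$ of the given paths at $b$. These are $b$-small too.

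Do the same for $a$, and take the common refinement. Each interval is simple, or is both $a$-small and $b$-small. By Lemma 4.1 it meets at most $C_0$ branches of the core of $T_c/A$, and that core has at least $\operatorname{rank}A$ branches. It remains to count the intervals.

Suppose that a component $\omega$ of $\partial\Sigma$ runs $E_\omega$ times over exceptional branches and $R_\omega$ times over the given paths. It contributes at most $4E_\omega+R_\omega/M+2$ intervals. Moreover $E_\omega+R_\omega/M\ge1$. Otherwise a segment covering $\omega$ exactly $C_0+1$ times would have size at most $n'$ at both $a$ and $b$. Since $\omega$ fills, it would meet more than $C_0$ lifts of $c$, contrary to Lemma 4.1. So there are at most $12(E+R/M)$ intervals in all.

If $A$ is cyclic, the last argument, applied to its axis, gives $E+R/M\ge1$. ∎

## 5. Subcomplexes with small boundary

A **brick** is a horizontal edge or a nontrivial short path, or the image of one in a quotient of $X$. A **pair** $(Z,\Delta)$ in a quotient of $X$ by a subgroup of $G$ consists of a finite collection $\Delta$ of bricks and the union $Z$ of these with finitely many triangles. We require that every edge of $Z$ lie in a brick or in at least two triangles of $Z$, counted with multiplicity.

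Until Proposition 5.4, we work in $X/A$ for a finitely generated $A<K$. We write $Z_u$ and $Z_e$ for the fibers of $Z$, and $Z_B$ for the part over $B$. Let $\beta(B)$ be the number of bricks meeting $Z_B$.

**Lemma 5.1.**

1. *A vertex of $Z_e$ of valence at most one corresponds to a horizontal brick. A vertex of $Z_u$ of valence at most one is an end of a brick.*
2. *If $B'\subset B$ are subtrees, then $H_2(Z_B,Z_{B'})=0$, and so $b_1(Z_{B'})\le b_1(Z_B)$.*

*Proof.* The first assertion restates the definition. Let $x\in Z_u$ have valence at most one. If $x$ lies on no horizontal edge, it is an end of a vertical brick. If it lies on one over $e$, then the part of $Z_e$ collapsing to $x$ is a finite forest, because $K$ acts freely on $T_u$. At most one edge leaves this forest, so it contains a vertex of valence at most one in $Z_e$.

For the second part, $X_{B'}/A\to X_B/A$ is a homotopy equivalence and there are no $3$-cells. So there are no nonzero relative $2$-cycles. ∎

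The first part holds equally for pairs in $X/G$.

Let $\nu_u(n)$ be the least number of paths of size at most $n$ into which the branches of $Z_u$ can be divided. Put $n_1=1+2D(1)$ and $\nu_u=\nu_u(n_1)$. Note that $b_1(Z_u)\le\nu_u$.

### 5.1. From ranks to sizes

**Lemma 5.2.** *Let $B$ be a star or a segment of a corridor. Suppose that the edges of $Z_{\partial B}$ are covered by $m$ vertical paths in $Z$ of size at most $n$, where $n\ge1$. Put*
$$Q=3b_1(Z_B)+4\big(m+\beta(B)\big).$$
*Then $\nu_w(n+2\operatorname{diam}B)\le Q$ for every $w\in B$. If $w$ lies in a corridor and is at least $D(n)$ from $\partial B$, then $\nu_w\le Q$.*

*Proof.* Call the $m$ paths and the bricks in $Z_B$ *marked*. It suffices to treat one component $Z'$ of $Z_B$, containing $m'$ marked paths. Write $Z'=\widetilde Z/A'$, where $\widetilde Z\subset X$ is connected and $A'<A$ is its stabilizer. The group $A'$ is a free quotient of $\pi_1Z'$, so its rank is at most $b_1(Z')$.

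Lift each marked path to $\widetilde Z$. Choose a section over $B$ through each end of a vertical one, and a section containing each horizontal one. Add one arbitrary section, and let $P$ be the set of $A'$-translates of these sections. For each level or edge $t$ of $B$, let $P_t\subset T_t$ be the subtree that they span.

All edges of $\widetilde Z_t$ lie in $P_t$. When $t$ is an edge of $B$, this holds because $Z'_t$ is finite and its leaves lie on sections. At a level, each edge lies in a marked path or in a triangle over $B$, so the claim follows there too.

Every edge of $P_t$ partitions $P$ in two. The edges inducing a given partition $\alpha$ form a segment $\alpha_t$, whose interior vertices have valence two in $P_t$ and lie on no section. The graph $P_w/A'$ has at most $2m'+1$ vertices on sections, and these include its leaves. An Euler characteristic count shows that there are at most $3\operatorname{rank}A'+4m'$ orbits of segments $\alpha_w$. We show that if $\alpha_w$ has an edge in $\widetilde Z$, then it lies in $\widetilde Z$ and has the required size.

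Three observations are needed.

- If $\widetilde Z_e$ contains one edge of $\alpha_e$, it contains all of $\alpha_e$, by Lemma 5.1.
- If a marked path contains one edge of $\alpha_u$, it contains all of $\alpha_u$, since its ends lie on sections.
- The map $T_e\to T_u$ carries $\alpha_e$ onto $\alpha_u$, or to a point if $\alpha_u$ is empty.

We are done if $\alpha_w$ lies in a marked path. Otherwise its edge lies in triangles over two different edges of $B$. Follow $\alpha$ in both directions. At each new level it collapses to a point, lies in a marked path, or continues over another edge of $B$. We obtain a segment $[u,u']\ni w$ such that every vertex of $\alpha_w$ lies on a horizontal path over $[u,u']$. At each end, these paths arrive in a set that either has size at most $1$, or lies over $\partial B$ and has size at most $n$. This proves the first assertion.

For the second, if an end of size at most $1$ is within $D(1)$ of $w$, then $\alpha_w$ has size at most $n_1$. If not, Lemmas 3.1 and 3.2 show that $\Phi(\alpha_w)$ has diameter at most $\kappa$, and so $\alpha_w$ is short. ∎

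### 5.2. Decay along corridors

Call a pair **saturated** if
$$b_1(Z_B)\le b_1(Z_{\partial B})+\beta(B)$$
for every star or corridor segment $B$. For a saturated pair, Lemma 5.2 gives
$$\nu_w\le7\Big(\sum_{v\in\partial B}\nu_v+\beta(B)\Big) \tag{4}$$
at every corridor level $w\in B$ that is at least $D(n_1)$ from $\partial B$.

**Lemma 5.3.** *There is a uniform $D_0$ with the following property. If the pair is saturated, $B=[v,v']$ is a segment of a corridor, and $w\in B$ is at least $D_0$ from both ends, then*
$$\nu_w\le\tfrac14(\nu_v+\nu_{v'})+C\beta(B).$$

*Proof.* Put $\beta=\beta(B)$ and $\rho=\nu_v+\nu_{v'}+\beta$. Then $b_1(Z_B)\le\rho$, and $\nu_u\le7\rho$ away from the ends by (4). Fix $M$, to be chosen below. Between $v$ and $w$, and at least $D(n_1)$ from both, choose curve levels $a_0,\dots,a_M$ in order. Space them widely enough for Proposition 4.2 with the parameters $n_1,M$, and more than $2D(Mn_1)$ apart. This is possible once $D_0$ is large in terms of $M$.

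*Finding a slab with little topology.* Let $Z^j=Z_{[a_j,a_{j+1}]}$. A component of $Z^j$ that misses $Z_{a_j}$ contains an end of a brick. Indeed, at its level nearest $a_j$ it has an isolated vertex of the fiber, or a vertical edge lying in at most one triangle. So there are at most $2\beta$ such components over all $j$. Lemma 5.1 and the additivity of Euler characteristic give
$$\sum_j b_1(Z^j,Z_{a_j})\le\chi(Z_{a_0})-\chi(Z_{[a_0,a_M]})+2\beta\le(7\rho+2\beta)+\rho+2\beta\le12\rho .$$
The same holds with $Z_{a_{j+1}}$ in place of $Z_{a_j}$. Hence some consecutive levels $a,a'$ satisfy
$$V:=b_1(Z_{[a,a']},Z_a)+b_1(Z_{[a,a']},Z_{a'})\le24\rho/M .$$

*Bounding its rank.* Let $Z'$ be a component of $Z_{[a,a']}$, with group $A'$ as in Lemma 5.2. Since $Z'_a$ is a subgraph of $T_a/A'$, we have
$$b_1(Z')\le\operatorname{rank}A'+b_1(Z',Z'_a).$$
Suppose that $A'\ne1$. Call a branch of the core of $T_a/A'$ exceptional if it is not contained in $Z'_a$, and let $E_a$ be the number of these. We claim that $E_a\le3b_1(Z',Z'_a)$.

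Choose an edge outside $Z'_a$ in each exceptional branch. Collapse each component of the complement of these open edges in $T_a/A'$ to a point, and identify the points coming from components that meet $Z'_a$. The result is a connected graph with $E_a$ edges in which all vertices but at most one have valence at least three. Its first Betti number is thus at least $E_a/3$. Its first homology is a quotient of $H_1(T_a/A',Z'_a)$, which is a quotient of $H_1(Z',Z'_a)$ because $\pi_1Z'\to A'$ is onto. This proves the claim.

The same argument applies at $a'$. So all components together have $E\le3V$ exceptional branches. The other branches of the cores divide into at most $\nu_a+\nu_{a'}+2E$ paths of size at most $n_1$. Applying Proposition 4.2 to each component gives
$$b_1(Z_{[a,a']})\le C\rho/M .$$

*Returning to sizes.* By Lemma 5.1, the graph $Z_a$ has at most $3b_1(Z_{[a,a']})+4\beta$ branches, and so does $Z_{a'}$. Group the paths of size at most $n_1$ along each branch, $M$ at a time. This covers the edges of both fibers by at most $C(\rho/M+\beta)$ paths of size at most $Mn_1$. Lemma 5.2 now gives
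$$\nu_{w_1}\le C(\rho/M+\beta)$$
at a middle level $w_1$ of $[a,a']$.

There is likewise such a level $w_2$ between $w$ and $v'$. Inequality (4) on $[w_1,w_2]$ yields $\nu_w\le C(\rho/M+\beta)$, with $C$ independent of $M$. Take $M\ge4C$. ∎

### 5.3. A linear bound

Since $G$ is finitely generated, there is a finite connected subgraph $\Theta\subset X/G$ with $\pi_1\Theta\to G$ onto. From now on, $N$ denotes a constant that may depend on $G$ and on the choices made so far.

**Proposition 5.4.** *If $L$ exceeds a uniform constant, then there is an $N$ with the following property. For every pair $(Z,\Delta)$ in $X/G$ with at most $n$ bricks, where $n\geq 1$, the branches of each fiber $Z_u$ can be divided into at most $Nn$ paths of size at most $N$.*

*Proof.* We first enlarge a piece of $Z$ to a saturated pair. Let $B_j$ be the union of the stars about the nodes within $j$ limbs of a fixed node. Take the lifts to $X/K$ of the bricks and triangles of $Z$ that lie over $B_j$. Declare their vertical edges over $\partial B_j$ to be bricks as well. The result is a finite pair.

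This pair lifts homeomorphically to $X/A$ for all large enough finitely generated $A<K$. The preimage of $\Theta$ in $X/K$ is connected and carries $K$. So we may take $A$ to be the image of $\pi_1\Theta'$ for a finite connected subgraph $\Theta'$ of this preimage. Lift $\Theta'$ to $X/A$, and declare its edges to be bricks.

All of this lies in a finite subcomplex $Y\subset X/A$ with $\pi_1Y=A$. For instance, take the union of the subtrees spanned by finitely many suitable $A$-orbits of sections over a large finite subtree. Collapse triangles of $Y$ through free edges that lie in no brick, for as long as possible. No triangle coming from $Z$ is removed. The remaining triangles and the bricks form a pair $Z^+$.

To see that $Z^+$ is saturated, let $Y'$ be the part of $Y$ over $(\mathcal B\setminus B)\cup\partial B$. The map $H_1(Z^+_B)\to H_1(Y,Y')$ factors through $H_1(Y)$, which is generated by cycles in $\Theta'$. So its rank is at most $\beta(B)$. Its kernel comes from $H_1(Z^+_{\partial B})$, because $Z^+_B$ contains every triangle of $Y$ over $B$.

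We now estimate the numbers $\nu$ for $Z^+$. Let $m$ be the middle level of a limb with corridor $[v,v']$, and let $\beta_m$ count the bricks meeting the part over the two stars at $m$. Put $i=\lfloor\Lambda/(5D_0)\rfloor$. Applying Lemma 5.3 to $i$ nested segments gives
$$\nu_m\le2^{-i}\max\{\nu_v,\nu_{v'}\}+C\beta_m .$$
Bound $\nu_v$ and $\nu_{v'}$ by (4) in the two stars. Since $\Lambda=L\log k$, a uniform choice of $L$ makes $7k2^{-i}\le1/2$. Thus
$$\nu_m\le\tfrac12\max_{m'}\nu_{m'}+C\beta_m, \tag{5}$$
where $m'$ ranges over the leaves of those stars.

Away from $\partial B_j$ we have $\beta_m\le Nn$. Near $\partial B_j$ we have a bound that depends on $Z$ but not on $j$. Only finitely many $\nu_m$ are nonzero. So iterating (5) and taking $j$ large gives $\nu_m\le Nn$ on the leaves of a fixed finite set of stars covering $\mathcal B/H$.

Saturation and the first assertion of Lemma 5.2 now give the conclusion for $Z^+_u$ at every level of these stars. It passes to the subgraph $Z_u$, which has at most $2n$ vertices of valence at most one. ∎

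In particular, after enlarging $N$, the vertices of $Z$ are covered by the images of at most $Nn$ subsets of $X$ of size at most $N$. We call these **patches**.

## 6. Convex cocompactness

**Theorem 6.1.** *There is a constant $L=L(S)$ such that every finitely generated purely pseudo-Anosov subgroup of $\mathrm{Mod}(S,z)$ with $L$-spaced image in $\mathrm{Mod}(S)$ is convex cocompact.*

Fix $L$ as in Proposition 5.4, and keep the notation above.

**Theorem 6.2.** *The orbit map $G\to\widehat{\mathcal C}$ is a quasiisometric embedding.*

*Proof of Theorem 6.1 from Theorem 6.2.* The orbit map $\mathrm{Mod}(S,z)\to\widehat{\mathcal C}$ is Lipschitz, so $G$ is undistorted in $\mathrm{Mod}(S,z)$. Now apply [BBKL]. ∎

We first embed $G$ in $X^*$. Let $\widetilde\Theta\subset X$ be the preimage of $\Theta$, which is connected. We may assume that it has a vertex $o$ at a curve level. Put $r(x)=d^*(x,\widetilde\Theta)$. In all the pairs below, the edges of $\Theta$ are among the bricks.

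**Lemma 6.3.** *If $g\in G$ is nontrivial and $d^*(x,gx)\le n$, then $r(x)\le Nn$.*

*Proof.* In $X/\langle g\rangle$, the generator of first homology is represented by a loop of at most $n$ bricks through $x$, and also by a loop in $\widetilde\Theta/\langle g\rangle$. Their difference bounds a $2$-chain. Neither loop bounds alone, so they lie in one component of their union with the support of this chain. The image of this union in $X/G$, together with $\Theta$, is a pair on which $r$ takes every integer value from $0$ to $r(x)$. Each of its at most $Nn$ patches accounts for at most $N+1$ values. ∎

**Lemma 6.4.** *The set $\widetilde\Theta$ is quasiconvex in $X^*$.*

*Proof.* On a geodesic with ends in $\widetilde\Theta$, let $r$ attain its maximum $R$ at $x$, and suppose that $R$ is large. From $x$, follow the geodesic in each direction for distance $3R$, or until it ends. Then take a shortest path to $\widetilde\Theta$. This gives a path $\zeta=\zeta^-\zeta^+$ in $X$, made of at most $8R$ bricks and divided at $x$. By the triangle inequality, vertices of $\zeta^-$ and $\zeta^+$ with $r\le R/2$ are at least $R-4$ apart.

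Close $\zeta$ up in $\widetilde\Theta$ and fill the resulting cycle by a $2$-chain $f$. Together with $\zeta$ and $\Theta$, the support of $f$ gives a pair $Z$ in $X/G$ with at most $NR$ patches. So there is an integer $t\in[R/4,R/2]$ for which at most $N'$ patches meet $\{r=t\}$, where $N'$ is independent of $R$. Let $W$ be the subgraph of the preimage of $Z$ spanned by the vertices with $r=t$.

The components of $W$ have size bounded independently of $R$. Otherwise one of them contains $N'+1$ vertices that are pairwise more than $N$ apart, but within a bounded distance of each other. Two of these lie in distinct translates of one patch. Then a nontrivial element of $G$ moves a vertex with $r=t$ a bounded distance, contrary to Lemma 6.3. In particular, no component of $W$ meets both $\zeta^-$ and $\zeta^+$.

Let $f'$ and $\zeta'$ be the parts of the chains $f$ and $\zeta$ consisting of cells that have a vertex with $r>t$. Then $\zeta'-\partial f'$ is supported in $W$. Hence the coefficients of $\partial\zeta'$ sum to zero on each component of $W$. But $\zeta^-$ enters $\{r>t\}$ once more often than it leaves. So their sum over the components meeting $\zeta^-$ is $-1$, a contradiction. ∎

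Since $X^*$ is not locally finite, we must also prove properness.

**Lemma 6.5.** *For each $n$, only finitely many $g\in G$ satisfy $d^*(o,go)\le n$.*

*Proof.* In this proof, "bounded" means bounded in terms of $n$ and the fixed data. Represent $g$ by a loop $\zeta$ of at most $n$ bricks, and let $\Delta=\Theta\cup\zeta$. For each loop in a finite generating set of $\pi_1\Delta$, choose a disk diagram of least area homotoping it into $\Theta$ relative to the basepoint. These diagrams are reduced, so their images and $\Delta$ form a pair $Z$. In $Z$, every based loop of $\Delta$ is homotopic into $\Theta$.

By Proposition 5.4 and Lemma 5.1, each $Z_u$ has boundedly many branches and isolated vertices. The map $Z_e\to Z_u$ collapses a forest and is injective on the remaining open edges. So $b_1(Z_e)\le b_1(Z_u)$, and Lemma 5.1 gives a similar bound for $Z_e$.

Give each $Z_e$ a cell structure with boundedly many vertices, including the horizontal bricks. Do the same for each $Z_u$, including the images of these vertices and the ends of all bricks. Each new edge of $Z_e$ then crosses each new edge of $Z_u$ at most once. Thus $Z$ is homotopy equivalent, relative to $\Delta$, to one of finitely many combinatorial $2$-complexes, in which $\Theta$ keeps its original edges.

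Call the edges of $\Delta$ in this structure *long edges*. There are boundedly many. Since there are only finitely many complexes, a based loop of $j$ long edges represents an element of $G$ whose word length is at most a bounded multiple of $j$. It therefore suffices to bound the number of long edges crossed by a vertical brick $\sigma$ of $\zeta$.

Join the image of $\sigma$ to the basepoint by boundedly many long edges, and lift at $o$. Then $\sigma$ lifts to a short path in some $T_u$. Its image embeds in $T_u/A$, where $A<K$ is the group that this image carries. The level $u$ is boundedly close to that of $o$, and $A$ is generated by elements of bounded word length. So there are finitely many possibilities for $(u,A)$.

If $A$ is trivial, then $\sigma$ is embedded and we are done. Otherwise the lift of $\sigma$ has at most two pieces outside the minimal subtree of $A$, and each embeds in the quotient. Let $[x,x']$ be the piece inside the minimal subtree.

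By [KLS], the map $\Phi$ embeds this subtree quasiisometrically in $\widehat{\mathcal C}$. So $\eta$ is bounded along $[\Phi x,\Phi x']$. This geodesic is within $\delta$ of $[\Phi x,y]\cup[\Phi x',y]$, where $y$ is the center of the ball witnessing shortness. By (3), each of its points is boundedly close to one of its ends. Hence its length is bounded, and so is the length of $[x,x']$. ∎

*Proof of Theorem 6.2.* The group $G$ acts cocompactly on $\widetilde\Theta$. By Lemma 6.4, a geodesic from $o$ to $go$ in $X^*$ is shadowed by orbit points with bounded gaps. By Lemma 6.5, the corresponding group elements have bounded gaps in the word metric. So $G\to X^*$ is a quasiisometric embedding.

Define $\Psi\colon\widehat{\mathcal C}\to X^*$ as follows. Given $y=(c,U)$, choose $p\in U$ and a curve level $u$ with $d(c,c_u)=\eta(y)$. Let $\Psi(y)$ be the vertex $s_p(c_u)$ of $T_u$.

Suppose that $p$ is replaced by $p'\in U$. Every vertex between $s_p(c_u)$ and $s_{p'}(c_u)$ is a region meeting $[p,p']\subset U$, and so is within $\eta(y)+2$ of $y$. This path is short, so $\Psi(y)$ moves by at most $1$.

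If $y$ and $y'$ are equal or adjacent, we may therefore use a common point $p$ for both. Their chosen levels are a bounded distance apart, since $\mathcal B$ is quasiisometrically embedded in the hyperbolic graph $\mathcal C$. The regions containing $p$ give a path of bounded length between these levels. Thus $\Psi$ is coarsely well defined and coarsely Lipschitz.

Finally, $go$ is an allowed value of $\Psi(g\,\Phi o)$. It follows that
$$d^*(o,go)\le N\,d(\Phi o,\,g\,\Phi o)+N .$$
This gives the lower bound required of the orbit map to $\widehat{\mathcal C}$. The upper bound follows from finite generation. ∎
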